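\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mz}{\mathbb{M}}
\newcommand{\Hz}{\mathbb{H}}
\newcommand{\Pz}{\mathbb{P}}
\newcommand{\Emu}{\mathbb{E}_{\mu}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\MLSI}{MLSI}
\DeclareMathOperator{\CMLSI}{CMLSI}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
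\allowdisplaybreaks

\begin{document}

\title[Complete Lichnerowicz theorem]{Lichnerowicz bound for matrix-valued logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact weighted manifold with the curvature-dimension condition $\CD(K,N)$, $K>0$, $N>1$, satisfies the complete modified log-Sobolev inequality with the optimal constant $KN/(N-1)$. The same constant works for every vector-valued entropy with a jointly convex Hessian. We also bound the complete constant from below by a convex combination of $KN/(N-1)$ and the spectral gap $\lambda_1$. In non-negative curvature this gives $3\lambda_1/(2N+1)$, which has the optimal order in $N$.
\end{abstract}
\maketitle

\section{Introduction}

The logarithmic Sobolev inequality of L.~Gross \cite{Gross} is a standard way to measure how fast a diffusion approaches equilibrium, and the work of D.~Bakry and M.~\'Emery \cite{BE} ties its constant to Ricci curvature (see the monograph \cite{BGL}). More recently, quantum information theory has led to a version for matrix-valued functions, which can be transferred to quantum Markov semigroups through group representations \cite{GJL,LJL,GR}. We determine the optimal constant in this version under a lower bound on the curvature and an upper bound on the dimension.

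Let $(M,g)$ be a compact connected Riemannian manifold, either closed or with convex boundary, and let $d\mu=e^{-V}d\operatorname{vol}$ be a smooth probability measure. The semigroup $P_t=e^{t\cL}$ generated by $\cL=\Delta-\nabla V\cdot\nabla$ satisfies the \emph{modified log-Sobolev inequality} $\MLSI(\lambda)$ if
\[
\int_M f\ln f\,d\mu-(\Emu f)\ln(\Emu f)\leqslant\frac1{2\lambda}\int_M\nabla f\cdot\nabla\ln f\,d\mu
\]
for all smooth $f>0$, where $\Emu f=\int f\,d\mu$. It satisfies the \emph{complete} inequality $\CMLSI(\lambda)$ if
\begin{equation}\label{eq:CMLSI}
\int_M\tr(f\ln f)\,d\mu-\tr\big(\Emu f\ln\Emu f\big)\leqslant\frac1{2\lambda}\int_M\tr(\nabla f\cdot\nabla\ln f)\,d\mu
\end{equation}
for all $m\geqslant1$ and all smooth $f$ with values in the positive definite $m\times m$ matrices. The best constants and the spectral gap $\lambda_1$ are ordered as $\lambda_{\CMLSI}\leqslant\lambda_{\MLSI}\leqslant\lambda_1$.

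Suppose that $\CD(K,N)$ holds with $K>0$ and $N>1$. For constant $V$ this means that $\Ric\geqslant K$ and $\dim M\leqslant N$. The theorem of A.~Lichnerowicz \cite{Lich} gives $\lambda_1\geqslant KN/(N-1)$, and Bakry and \'Emery \cite{BE} proved the same bound for $\lambda_{\MLSI}$. For matrix-valued functions, H.~Li, M.~Junge and N.~LaRacuente \cite{LJL} proved $\lambda_{\CMLSI}\geqslant K$, and H.~Li \cite{Li} extended their approach to matrix Beckner inequalities. M.~Brannan, L.~Gao and M.~Junge \cite{BGJ} showed that $\lambda_{\CMLSI}>0$ on every closed manifold, with a constant that comes from heat kernel bounds (see also \cite{GJLL}). M.~Wirth and H.~Zhang \cite{WZ} introduced noncommutative curvature-dimension conditions and derived dimensional entropy inequalities, whose constant near equilibrium is again $K$. Optimal complete constants have recently been found for several quantum semigroups of Ornstein--Uhlenbeck type \cite{LWW,Wu}.

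To our knowledge, it has remained open whether $\CD(K,N)$ implies \eqref{eq:CMLSI} with the Lichnerowicz constant. The scalar proof applies Bochner's inequality to a power of $f$. It then uses that $\nabla f\otimes\nabla f$ has rank one, so that its trace-free part carries exactly the fraction $1-1/N$ of its squared norm. For matrix-valued $f$ the corresponding tensor need not have rank one.

In the current paper we show that an inequality with the same factor $1-1/N$ follows from E.~Lieb's theorem \cite{Lieb} on the joint convexity of the Hessian of the entropy. The proof of the bound $K$ uses this convexity for all pairs of coordinate directions. To see the dimension, we use it for \emph{orthogonal} pairs of directions (Proposition~\ref{prop:key}). No other property of the entropy is needed.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
Suppose that $(M,g,\mu)$ satisfies $\CD(K,N)$ with $K>0$ and $N>1$. Then
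\[
\lambda_{\CMLSI}\geqslant\frac{KN}{N-1}.
\]
More generally, let $\Phi$ be a smooth function with positive definite Hessian on an open convex subset $U$ of a finite-dimensional vector space, and suppose that $(u,v)\mapsto\Phi''(u)[v,v]$ is convex. Then for all smooth $f:M\to U$,
\[
\int_M\Phi(f)\,d\mu-\Phi(\Emu f)\leqslant\frac{N-1}{2KN}\int_M\Phi''(f)[\nabla f,\nabla f]\,d\mu.
\]
The constant is optimal for every such $\Phi$ and every real $N>1$.
\end{theorem}

The choice $\Phi(\rho)=\tr\rho^p$, $1<p\leqslant2$, gives the sharp matrix Beckner inequalities under $\CD(K,N)$. Theorem~\ref{thm:A} also improves the matrix concentration inequality of D.~Huang and J.~Tropp \cite{HT} on positively curved manifolds (Corollary~\ref{cor:conc}).

In the scalar case O.~Rothaus \cite{Rothaus} went further, and bounded $\lambda_{\MLSI}$ from below by a convex combination of $\lambda_1$ and the Lichnerowicz constant. Our second result is a complete inequality of this type. It allows $K$ to have any sign, and its proof uses the non-positive curvature of the cone of positive definite matrices.

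\begin{theorem}[Theorem~\ref{thm:gap} and Corollary~\ref{cor:gap}]\label{thm:B}
Suppose that $(M,g,\mu)$ satisfies $\CD(K,N)$ with $K\in\mathbb R$ and $N>1$. Then
\[
\lambda_{\CMLSI}\geqslant(1-\theta)\lambda_1+\theta\,\frac{KN}{N-1},\qquad\theta=\frac{N-1}{\sqrt{N(N+2)}}.
\]
In particular, if $K\geqslant0$ then $\frac{3}{2N+1}\lambda_1\leqslant\lambda_{\CMLSI}\leqslant\lambda_1$.
\end{theorem}

The order $1/N$ in the last statement cannot be improved (Remark~\ref{rem:order}). We do not claim that the weight $\theta$ is optimal.

As an application to quantum Markov semigroups, we consider isotropic noise acting on a spin of any size, or collectively on any number of qubits.

\begin{cor}\label{cor:spin}
Let $J_1,J_2,J_3\in\Mz_k$ be the angular momentum operators of a unitary representation of $\operatorname{SU}(2)$ in which $-\mathbf 1$ acts as a scalar. Then the quantum Markov semigroup on $\Mz_k$ with generator
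\[
\rho\longmapsto-\sum_{a=1}^3[J_a,[J_a,\rho]]
\]
satisfies $\CMLSI(\lambda)$ with $\lambda=2-\sqrt{15}/6>1.35$.
\end{cor}

For a non-trivial representation the spectral gap of this generator is $2$, so the constant is within a factor $3/2$ of the optimal one. The curvature bound of \cite{LJL} gives $\lambda=1/2$.

Section~\ref{s:prelim} collects what we need on entropy functionals and on the curvature-dimension condition. Theorem~\ref{thm:A} is proved in Section~\ref{s:dim}, and Theorem~\ref{thm:B} and Corollary~\ref{cor:spin} are proved in Section~\ref{s:gap}. Section~\ref{s:final} compares the results with the scalar theory and lists some questions.

\subsection*{Notation}
We write $\Mz_m$ for the complex $m\times m$ matrices, $\Hz_m$ for the Hermitian ones and $\Pz_m$ for the positive definite ones. The matrix trace is $\tr$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and $\rho+s$ stands for $\rho+s\mathbf 1$. For a vector-valued function $f$ on $M$, the components of its first and second covariant derivatives in an orthonormal frame are $f_i$ and $f_{ij}$. The operators $\cL$ and $P_t$ act on such functions coordinatewise.

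\section{Preliminaries}\label{s:prelim}

\subsection{The curvature-dimension condition}
Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension $n\geqslant1$ with a smooth, possibly empty, boundary. We denote by $\nu$ the outward unit normal, and we assume that the boundary is convex, that is, $\mathrm{II}(X,X)=g(\nabla_X\nu,X)\geqslant0$ for $X$ tangent to $\partial M$. The probability measure $d\mu=e^{-V}d\operatorname{vol}$ has $V\in C^\infty(M)$. For a vector field $Z$ we put $\dv_\mu Z=\dv Z-g(\nabla V,Z)$, so that $\int\dv_\mu Z\,d\mu$ is the integral of $g(Z,\nu)e^{-V}$ over $\partial M$. The generator $\cL=\dv_\mu\nabla$ carries the Neumann boundary condition, and $\lambda_1$ is the first non-zero eigenvalue of $-\cL$.

\begin{definition}
Let $K\in\mathbb R$ and $n\leqslant N<\infty$. We say that $(M,g,\mu)$ satisfies $\CD(K,N)$ if
\[
\Ric_N:=\Ric+\Hess V-\frac{dV\otimes dV}{N-n}\geqslant Kg.
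\]
When $N=n$ we require $V$ to be constant and omit the last term.
\end{definition}

\subsection{Entropy functionals}
Let $E$ be a finite-dimensional real vector space and let $U\subset E$ be open and convex. The derivatives $\Phi''(u)$, $\Phi'''(u)$ and $\Phi^{(4)}(u)$ of a smooth function $\Phi$ on $U$ are symmetric multilinear forms on $E$.

\begin{definition}
A smooth function $\Phi:U\to\mathbb R$ is \emph{admissible} if
\begin{enumerate}
\item[i)] $\Phi''(u)$ is positive definite for every $u\in U$;
\item[ii)] $(u,v)\mapsto\Phi''(u)[v,v]$ is convex on $U\times E$.
\end{enumerate}
The \emph{entropy} and the \emph{Fisher information} of a smooth $f:M\to U$ are
\[
\Ent_\Phi(f)=\int_M\Phi(f)\,d\mu-\Phi(\Emu f),\qquad I_\Phi(f)=\int_M\sum_i\Phi''(f)[f_i,f_i]\,d\mu.
\]
\end{definition}

Condition ii) is the usual condition for tensorization. See \cite{LO,Chafai} for scalar functions and \cite{CT} for trace functions.

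Our main examples have $E=\Hz_m$ and $U=\Pz_m$. They are
\[
\Phi_1(\rho)=\tr(\rho\ln\rho),\qquad\Phi_p(\rho)=\frac{\tr\rho^p}{p(p-1)}\quad(1<p\leqslant2).
\]
Write $\Phi_p=\tr\varphi_p$, so that $\varphi_p''(x)=x^{p-2}$. For $1\leqslant p<2$ we have
\[
x^{p-2}=\int_0^\infty\frac{dw_p(s)}{(x+s)^2},\qquad dw_p(s)=\frac{s^{p-1}\,ds}{\Gamma(p)\Gamma(2-p)}.
\]
Hence the divided difference of $\varphi_p'$ at $(x,y)$ is $\int(x+s)^{-1}(y+s)^{-1}dw_p(s)$, and
\begin{equation}\label{eq:resolvent}
\Phi_p''(\rho)[u,v]=\int_0^\infty\tr\big((\rho+s)^{-1}u(\rho+s)^{-1}v\big)\,dw_p(s).
\end{equation}
Lieb's theorem \cite[Theorem 3]{Lieb} states that $(\rho,u)\mapsto\Phi_1''(\rho)[u,u]$ is convex, so $\Phi_1$ is admissible. For $1<p<2$, writing $s^{p-1}=(p-1)\int_0^sr^{p-2}dr$ shows that $\Phi_p''(\rho)$ is a positive multiple of $\int_0^\infty\Phi_1''(\rho+r)r^{p-2}dr$. Thus $\Phi_p$ is admissible too, and so is the quadratic function $\Phi_2$.

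Inequality \eqref{eq:CMLSI} reads $2\lambda\Ent_{\Phi_1}\leqslant I_{\Phi_1}$. It extends to positive semidefinite $f$, with $I_{\Phi_1}$ defined by \eqref{eq:resolvent}, by considering $f+\varepsilon$.

\subsection{Decay of Fisher information}
We call $f:M\to U$ \emph{regular} if it is smooth and $\partial_\nu f=0$ on $\partial M$. For such $f$ put
\begin{equation}\label{eq:J}
J_\Phi(f)=\int_M\Big(\Phi''(f)[\cL f,\cL f]+\frac12\sum_i\Phi'''(f)[\cL f,f_i,f_i]\Big)d\mu.
\end{equation}
The next lemma is the usual reduction of an entropy inequality to the decay of Fisher information. It goes back to \cite{BE}. For matrix-valued functions it is used, together with Lieb's theorems, in \cite{LJL,GG}.

\begin{lemma}\label{lem:decay}
Let $\Phi$ be admissible and $\lambda\in\mathbb R$. Suppose that $J_\Phi(f)\geqslant\lambda I_\Phi(f)$ for all regular $f$. Then for all smooth $f:M\to U$ and $t\geqslant0$,
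\begin{equation}\label{eq:fisherdecay}
I_\Phi(P_tf)\leqslant e^{-2\lambda t}I_\Phi(f).
\end{equation}
If $\lambda>0$, then also
\begin{equation}\label{eq:entdecay}
\Ent_\Phi(f)\leqslant\frac1{2\lambda}I_\Phi(f),\qquad\Ent_\Phi(P_tf)\leqslant e^{-2\lambda t}\Ent_\Phi(f).
\end{equation}
\end{lemma}

\begin{proof}
The function $h=P_tf$ takes values in the convex hull of $f(M)$, which is a compact subset of $U$. It is smooth on $(0,\infty)\times M$ and regular for $t>0$. It tends to $f$ uniformly and in $H^1$ as $t\to0$, and to $\Emu f$ uniformly as $t\to\infty$. In particular $I_\Phi(P_tf)$ is continuous at $t=0$. Since $\partial_\nu h=0$, integration by parts gives $\frac d{dt}\Ent_\Phi(h)=-I_\Phi(h)$ and
\begin{align*}
\frac d{dt}I_\Phi(h)&=\int_M\sum_i\Big(\Phi'''(h)[\cL h,h_i,h_i]+2\Phi''(h)[(\cL h)_i,h_i]\Big)d\mu\\
&=-\int_M\Big(\sum_i\Phi'''(h)[\cL h,h_i,h_i]+2\Phi''(h)[\cL h,\cL h]\Big)d\mu=-2J_\Phi(h).
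\end{align*}
This proves \eqref{eq:fisherdecay}. Integrating it over $t\in(0,\infty)$ gives the first inequality in \eqref{eq:entdecay}. Applying that inequality to $h$ gives the second.
\end{proof}

\section{Dimension and Fisher information}\label{s:dim}

In this section $\Phi$ is admissible and $N\geqslant n$ is a real number.

\subsection{A trace-free estimate}
Fix $u\in U$. We equip $E$ with the inner product $\lan v,w\ran=\Phi''(u)[v,w]$ and its norm $|\cdot|$. Define a symmetric bilinear map $C:E\times E\to E$ by
\[
\lan C(v,w),z\ran=\Phi'''(u)[v,w,z],\qquad z\in E.
\]

\begin{prop}\label{prop:key}
Let $v_1,\dots,v_n\in E$, and put
\[
C_{ij}=C(v_i,v_j),\qquad Q=\frac12\sum_{i,j}\Phi^{(4)}(u)[v_i,v_i,v_j,v_j].
\]
Then
\begin{equation}\label{eq:key}
\sum_{i,j}|C_{ij}|^2-\frac1N\Big|\sum_iC_{ii}\Big|^2\leqslant\Big(1-\frac1N\Big)Q.
\end{equation}
\end{prop}

\begin{proof}
For $v,w,z\in E$, the function $t\mapsto\Phi''(u+tv)[w+tz,w+tz]$ is convex near $0$. Its second derivative at $0$ is
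\[
\Phi^{(4)}(u)[v,v,w,w]+4\lan C(v,w),z\ran+2|z|^2\geqslant0.
\]
Taking $z=-C(v,w)$, we get
\begin{equation}\label{eq:pair}
|C(v,w)|^2\leqslant\tfrac12\Phi^{(4)}(u)[v,v,w,w].
\end{equation}
Let $q_{ij}=\frac12\Phi^{(4)}(u)[v_i,v_i,v_j,v_j]$. We apply \eqref{eq:pair} to the pairs $(v_i,v_j)$ and $(v_i+v_j,v_i-v_j)$. Since $C$ and $\Phi^{(4)}(u)$ are symmetric, this gives
\[
|C_{ij}|^2\leqslant q_{ij},\qquad|C_{ii}-C_{jj}|^2\leqslant q_{ii}+q_{jj}-2q_{ij}.
\]
Moreover $\sum_{i,j}|C_{ii}-C_{jj}|^2=2n\sum_i|C_{ii}|^2-2|\sum_iC_{ii}|^2$. Therefore the left side of \eqref{eq:key} equals
\[
\sum_{i\neq j}|C_{ij}|^2+\Big(1-\frac nN\Big)\sum_i|C_{ii}|^2+\frac1{2N}\sum_{i,j}|C_{ii}-C_{jj}|^2.
\]
All three coefficients are non-negative, so this is at most
\[
\sum_{i\neq j}q_{ij}+\Big(1-\frac nN\Big)\sum_iq_{ii}+\frac1N\Big(n\sum_iq_{ii}-Q\Big)=\Big(1-\frac1N\Big)Q.\qedhere
\]
\end{proof}

The following notation lets us treat $N>n$ and $N=n$ together. An \emph{array} $A$ in a real Hilbert space consists of vectors $A_{ij}=A_{ji}$, $1\leqslant i,j\leqslant n$, and one more vector $A_0$. We regard $A_0$ as a diagonal entry of multiplicity $N-n$, and set
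\begin{align*}
\lan A,B\ran&=\sum_{i,j}\lan A_{ij},B_{ij}\ran+(N-n)\lan A_0,B_0\ran,\\
\Tr A&=\sum_iA_{ii}+(N-n)A_0.
\end{align*}
The form $|A|^2=\lan A,A\ran$ is non-negative. The \emph{trace-free part} $A^\circ$ is obtained by subtracting $\frac1N\Tr A$ from each $A_{ii}$ and from $A_0$. Then
\begin{equation}\label{eq:split}
\lan A,B\ran=\lan A^\circ,B^\circ\ran+\frac1N\lan\Tr A,\Tr B\ran.
\end{equation}

Now let $f:M\to U$ be smooth. At each point $x\in M$ we use the inner product $\Phi''(f(x))$ on $E$, and we define two arrays $H$ and $C$ by
\[
H_{ij}=f_{ij},\quad H_0=-\frac1{N-n}\sum_iV_if_i,\qquad C_{ij}=C(f_i,f_j),\quad C_0=0,
\]
with $H_0=0$ if $N=n$. Note that $\Tr H=\cL f$. We define $Q$ as in Proposition~\ref{prop:key}, with $u=f(x)$ and $v_i=f_i$. The function $Q$ and the inner products of these arrays do not depend on the frame, and \eqref{eq:key} reads
\begin{equation}\label{eq:key2}
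N|C^\circ|^2\leqslant(N-1)Q.
\end{equation}

\subsection{The complete Lichnerowicz theorem}
We use two integrations by parts. They are the vector-valued forms of those in the scalar proof \cite{BE}, \cite[Section 5.7]{BGL}, and the boundary is treated as in Reilly's formula \cite{Reilly}. Put
\[
\gamma=\frac N{N+2},\qquad G(f)=\int_M\big(|\Tr H|^2+\lan\Tr H,\Tr C\ran\big)\,d\mu.
\]

\begin{lemma}\label{lem:ibp}
Suppose that $\CD(K,N)$ holds with $K\in\mathbb R$, and let $f$ be regular. Then
\begin{equation}\label{eq:JG}
J_\Phi(f)=G(f)+\gamma\int_M\big(Q+\lan H^\circ,C^\circ\ran\big)\,d\mu
\end{equation}
and
\begin{multline}\label{eq:master}
\Big(1-\frac1N\Big)J_\Phi(f)\geqslant KI_\Phi(f)\\
+\int_M\Big(|H^\circ|^2+\frac{2N+1}{N+2}\lan H^\circ,C^\circ\ran+\frac N{N+2}|C^\circ|^2\Big)d\mu.
\end{multline}
\end{lemma}

\begin{proof}
Consider first the vector field $W_j=\sum_i\Phi'''(f)[f_i,f_i,f_j]$. Its normal component vanishes on $\partial M$, and by \eqref{eq:split},
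\begin{align*}
\dv_\mu W&=2Q+2\lan H,C\ran+\lan\Tr H,\Tr C\ran\\
&=2Q+2\lan H^\circ,C^\circ\ran+\gamma^{-1}\lan\Tr H,\Tr C\ran.
\end{align*}
The integral of this expression is zero. By \eqref{eq:J},
\[
J_\Phi(f)=G(f)-\frac12\int_M\lan\Tr H,\Tr C\ran\,d\mu,
\]
and \eqref{eq:JG} follows.

Next consider the vector field
\[
Z_j=\sum_i\Phi''(f)[f_{ij},f_i]-\Phi''(f)[\cL f,f_j].
\]
The Ricci identity, applied to each coordinate of $f$, gives
\[
\sum_j\big(\nabla_jf_{ij}-V_jf_{ij}\big)=(\cL f)_i+\sum_k(\Ric+\Hess V)_{ik}f_k.
\]
When we expand $\dv_\mu Z$, the two terms containing $(\cL f)_i$ cancel. Differentiating $\Phi''(f)$ produces $\lan H,C\ran-\lan\Tr H,\Tr C\ran$. The difference between $\Ric+\Hess V$ and $\Ric_N$ contributes $(N-n)|H_0|^2$. Therefore
\[
\dv_\mu Z=|H|^2+\lan H,C\ran-|\Tr H|^2-\lan\Tr H,\Tr C\ran+\sum_{i,k}(\Ric_N)_{ik}\lan f_i,f_k\ran.
\]
The Gram matrix $(\lan f_i,f_k\ran)_{i,k}$ is positive semidefinite, so the last sum is at least $K\sum_i|f_i|^2$.

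At a boundary point, choose the frame with $e_n=\nu$. Differentiating $\partial_\nu f=0$ along $\partial M$ gives $f_{in}=-\sum_{k<n}\mathrm{II}_{ik}f_k$ for $i<n$. Hence
\[
Z_n=-\sum_{i,k<n}\mathrm{II}_{ik}\lan f_i,f_k\ran\leqslant0,
\]
and so $\int\dv_\mu Z\,d\mu\leqslant0$. In view of \eqref{eq:split}, we have shown that
\[
\Big(1-\frac1N\Big)G(f)\geqslant KI_\Phi(f)+\int_M\big(|H^\circ|^2+\lan H^\circ,C^\circ\ran\big)\,d\mu.
\]
We combine this with \eqref{eq:JG}. Since $(1-\frac1N)\gamma=\frac{N-1}{N+2}$, we obtain
\[
\Big(1-\frac1N\Big)J_\Phi(f)\geqslant KI_\Phi(f)+\int_M\Big(|H^\circ|^2+\frac{2N+1}{N+2}\lan H^\circ,C^\circ\ran+\frac{N-1}{N+2}Q\Big)d\mu.
\]
Now \eqref{eq:master} follows from \eqref{eq:key2}.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $(M,g,\mu)$ satisfies $\CD(K,N)$ with $K>0$ and $N>1$. Then \eqref{eq:fisherdecay} and \eqref{eq:entdecay} hold for every admissible $\Phi$ with
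\[
\lambda=\frac{KN}{N-1}.
\]
In particular, $P_t$ satisfies $\CMLSI(\frac{KN}{N-1})$. For each $K$, $N$ and $\Phi$, no larger constant is valid on all such spaces.
\end{theorem}

\begin{proof}
Since $(2N+1)^2-4N(N+2)=1-4N<0$, the integrand in \eqref{eq:master} is non-negative. Explicitly, it equals
\[
\Big|H^\circ+\frac{2N+1}{2(N+2)}C^\circ\Big|^2+\frac{4N-1}{4(N+2)^2}|C^\circ|^2.
\]
Thus $J_\Phi(f)\geqslant\frac{KN}{N-1}I_\Phi(f)$ for all regular $f$, and Lemma~\ref{lem:decay} applies. The complete inequality is the case $\Phi=\Phi_1$.

For optimality, take $f=u+\varepsilon\psi v$ with $u\in U$, $0\neq v\in E$ and $\psi$ a smooth real function. Letting $\varepsilon\to0$ shows that any constant in \eqref{eq:fisherdecay} or \eqref{eq:entdecay} is at most $\lambda_1$. By scaling we may assume $K=N-1$. For $0<a<\pi/2$, the interval $[-a,a]$ with density proportional to $\cos^{N-1}x$ has $\Ric_N=N-1$. The test function $\sin x$ gives
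\[
\lambda_1\leqslant\frac{\int_{-a}^a\cos^{N+1}x\,dx}{\int_{-a}^a\sin^2x\,\cos^{N-1}x\,dx}\longrightarrow N\qquad\text{as }a\to\frac\pi2.\qedhere
\]
\end{proof}

\subsection{Application to matrix concentration}
Huang and Tropp \cite{HT} proved the following tail bound with $K$ in place of $KN/(N-1)$. The passage from a complete inequality to concentration through a transport estimate is known (see \cite{GJL} and \cite[Section 11]{Ercan}), and we include the short argument.

\begin{cor}\label{cor:conc}
Under the assumptions of Theorem~\ref{thm:main}, let $F:M\to\Hz_m$ be smooth with $\Emu F=0$ and $\sum_iF_i^2\leqslant v\mathbf 1$, where $v>0$. Then for $r\geqslant0$,
\[
\mu\big\{\lambda_{\max}(F)\geqslant r\big\}\leqslant m\exp\Big(-\frac{KN}{N-1}\cdot\frac{r^2}{2v}\Big).
\]
\end{cor}

\begin{proof}
Let $\lambda=KN/(N-1)$ and $\beta>0$. Put $z=\int\tr e^{\beta F}d\mu$ and $f=e^{\beta F}/z$. Write $D_t=\Ent_{\Phi_1}(P_tf)$ and $I_t=I_{\Phi_1}(P_tf)$, so that $I_t=-D_t'\geqslant2\lambda D_t$.

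In an eigenbasis of $\rho\in\Pz_m$ we have $\Phi_1''(\rho)[u,u]=\sum_{a,b}|u_{ab}|^2/\ell_{ab}$, where $\ell_{ab}$ is the logarithmic mean of the eigenvalues $\rho_a$ and $\rho_b$. Since $\ell_{ab}\leqslant(\rho_a+\rho_b)/2$, the Cauchy--Schwarz inequality gives $(\tr uB)^2\leqslant\Phi_1''(\rho)[u,u]\tr(\rho B^2)$ for $u,B\in\Hz_m$. Hence
\[
\int_M\tr(fF)\,d\mu=\int_0^\infty\!\!\int_M\sum_i\tr\big((P_tf)_iF_i\big)\,d\mu\,dt\leqslant\int_0^\infty\sqrt{vI_t}\,dt\leqslant\sqrt{\frac{2vD_0}\lambda}.
\]
The last step uses $\sqrt{I_t}\leqslant-D_t'/\sqrt{2\lambda D_t}$ when $D_t>0$, and $I_t=0$ otherwise. Since $\tr(\Emu f\ln\Emu f)\geqslant-\ln m$,
\[
\ln z=\int_M\tr(\beta fF-f\ln f)\,d\mu\leqslant\beta\sqrt{\frac{2vD_0}\lambda}-D_0+\ln m\leqslant\frac{\beta^2v}{2\lambda}+\ln m.
\]
Markov's inequality with $\beta=\lambda r/v$ finishes the proof.
\end{proof}

\section{Spectral gap and Fisher information}\label{s:gap}

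\subsection{A complete inequality of Rothaus type}
In the scalar case the spectral gap enters through the inequality $\int(\cL\sqrt f)^2d\mu\geqslant\lambda_1\int|\nabla\sqrt f|^2d\mu$. For matrices the energy of $\sqrt f$ does not control the Fisher information. Instead we use the spectral gap separately for each $s$ in \eqref{eq:resolvent}.

Recall that $\Pz_m$, with the Riemannian metric $\tr(A^{-1}uA^{-1}v)$ at the point $A$, is complete, simply connected and non-positively curved, and that its geodesic equation is $A''=A'A^{-1}A'$ (see \cite[Chapter 6]{Bhatia}). The proof of the next lemma is a standard barycenter argument for maps into such spaces, cf.\ \cite{Wang}.

\begin{lemma}\label{lem:npc}
Let $F:M\to\Pz_m$ be regular, and let $\tau=\cL F-\sum_iF_iF^{-1}F_i$. Then
\[
\lambda_1\int_M\sum_i\|F^{-1/2}F_iF^{-1/2}\|_2^2\,d\mu\leqslant\int_M\|F^{-1/2}\tau F^{-1/2}\|_2^2\,d\mu.
\]
\end{lemma}

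\begin{proof}
Denote the integral on the left by $e$ and the one on the right by $T$. Let $d$ be the Riemannian distance on $\Pz_m$, and let $o\in\Pz_m$ minimize $\int d(F,o)^2d\mu$. The first-order condition is $\int\exp_o^{-1}(F)\,d\mu=0$. By the comparison theorems in non-positive curvature, $\exp_o^{-1}$ is $1$-Lipschitz. Moreover, $\psi=\frac12d(\cdot,o)^2$ is smooth, its Hessian dominates the metric, and its gradient has norm $d(\cdot,o)$.

The Poincar\'e inequality for the coordinates of $\exp_o^{-1}(F)$ gives
\[
\lambda_1\int_Md(F,o)^2\,d\mu\leqslant e.
\]
By the chain rule, $\cL(\psi\circ F)=\sum_i\Hess\psi(F_i,F_i)+d\psi(\tau)$. The left side has integral zero because $F$ is regular. Hence
\[
e\leqslant-\int_Md\psi(\tau)\,d\mu\leqslant\Big(T\int_Md(F,o)^2\,d\mu\Big)^{1/2}\leqslant\sqrt{Te/\lambda_1},
\]
which is the claim.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\Phi=\Phi_p$ with $1\leqslant p<2$, and suppose that $\CD(K,N)$ holds. Then for every regular $f:M\to\Pz_m$,
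\begin{equation}\label{eq:gap}
J_\Phi(f)\geqslant\lambda_1I_\Phi(f)+\gamma\int_M\Big(\lan H^\circ,C^\circ\ran+\frac12|C^\circ|^2\Big)d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Fix a point of $M$, and let $\rho$ be the value of $f$ there. Consider the real Hilbert space $\mathcal K=L^2((0,\infty),w_p;\Hz_m)$. For $u\in\Hz_m$ put
\[
\hat u(s)=(\rho+s)^{-1/2}u(\rho+s)^{-1/2}.
\]
By \eqref{eq:resolvent}, $u\mapsto\hat u$ is an isometry from $(\Hz_m,\Phi''(\rho))$ onto a subspace of $\mathcal K$. Let $\Pi$ be the orthogonal projection onto this subspace. We have
\[
\Phi''(\rho+tu)[v,z]=\int_0^\infty\tr\big((1+t\hat u)^{-1}\hat v\,(1+t\hat u)^{-1}\hat z\big)\,dw_p.
\]
Expanding in $t$, we find
\begin{align}
\Phi'''(\rho)[u,v,z]&=-\lan\hat u\hat v+\hat v\hat u,\hat z\ran_{\mathcal K},\label{eq:third}\\
\tfrac12\Phi^{(4)}(\rho)[u,u,v,v]&=\int_0^\infty\big(2\tr(\hat u^2\hat v^2)+\tr(\hat u\hat v\hat u\hat v)\big)\,dw_p\notag\\
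&=\lan\hat u^2,\hat v^2\ran_{\mathcal K}+\tfrac12|\hat u\hat v+\hat v\hat u|_{\mathcal K}^2.\label{eq:fourth}
\end{align}

Let $S=\sum_i(\hat f_i)^2\in\mathcal K$, and let $B$ be the array in $\mathcal K$ with $B_{ij}=\hat f_i\hat f_j+\hat f_j\hat f_i$ and $B_0=0$. Then $\Tr B=2S$. By \eqref{eq:third}, $\hat C_{ij}=-\Pi B_{ij}$. Taking the trace-free part commutes with applying a linear map to the entries, so $|C^\circ|\leqslant|B^\circ|_{\mathcal K}$. By \eqref{eq:fourth} and \eqref{eq:split},
\[
Q=|S|_{\mathcal K}^2+\frac12|B|_{\mathcal K}^2=\Big(1+\frac2N\Big)|S|_{\mathcal K}^2+\frac12|B^\circ|_{\mathcal K}^2.
\]
Therefore
\begin{equation}\label{eq:S}
|S|_{\mathcal K}^2\leqslant\gamma\Big(Q-\frac12|C^\circ|^2\Big).
\end{equation}

Now apply Lemma~\ref{lem:npc} to $F=f+s$ and integrate against $dw_p(s)$. By \eqref{eq:third} we have $\lan\Tr H,\Tr C\ran=-2\lan\widehat{\cL f},S\ran_{\mathcal K}$, so
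\[
\lambda_1I_\Phi(f)\leqslant\int_M|\widehat{\cL f}-S|_{\mathcal K}^2\,d\mu=G(f)+\int_M|S|_{\mathcal K}^2\,d\mu.
\]
We substitute \eqref{eq:JG} for $G(f)$ and use \eqref{eq:S}. The terms containing $Q$ cancel, and \eqref{eq:gap} remains.
\end{proof}

\begin{theorem}\label{thm:gap}
Suppose that $(M,g,\mu)$ satisfies $\CD(K,N)$ with $K\in\mathbb R$ and $N\geqslant1$. Put
\[
\theta=\frac{N-1}{\sqrt{N(N+2)}},\qquad\Lambda=(1-\theta)\lambda_1+K\sqrt{\frac N{N+2}}.
\]
Then \eqref{eq:fisherdecay} holds with $\lambda=\Lambda$ for $\Phi=\Phi_p$, for all $1\leqslant p<2$ and all $m\geqslant1$. If $\Lambda>0$, so does \eqref{eq:entdecay}, and in particular $P_t$ satisfies $\CMLSI(\Lambda)$.
\end{theorem}

\begin{proof}
Let $\kappa=\sqrt\gamma$. Then
\[
\frac{2N+1}{N+2}=\frac{1+3\kappa^2}2,\qquad\theta=\kappa\Big(1-\frac1N\Big)=\frac{3\kappa^2-1}{2\kappa}\in[0,1),
\]
and hence $(1-\theta)\gamma=\kappa(1+2\kappa-3\kappa^2)/2$. Let $f$ be regular. We multiply \eqref{eq:master} by $\kappa$, multiply \eqref{eq:gap} by $1-\theta$, and add. This gives
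\begin{align*}
J_\Phi(f)-\Lambda I_\Phi(f)&\geqslant\kappa\int_M\Big(|H^\circ|^2+(1+\kappa)\lan H^\circ,C^\circ\ran+\frac{(1+\kappa)^2}4|C^\circ|^2\Big)d\mu\\
&=\kappa\int_M\Big|H^\circ+\frac{1+\kappa}2C^\circ\Big|^2d\mu\geqslant0.
\end{align*}
Lemma~\ref{lem:decay} completes the proof.
\end{proof}

For $N>1$ we have $K\sqrt{N/(N+2)}=\theta KN/(N-1)$, so $\Lambda$ is the constant of Theorem~\ref{thm:B}.

\begin{cor}\label{cor:gap}
\begin{enumerate}
\item[i)] If $\CD(0,N)$ holds, then $\lambda_{\CMLSI}\geqslant\frac3{2N+1}\lambda_1$.
\item[ii)] Let $M$ be closed, with $n\geqslant2$, $V$ constant and $\Ric\geqslant Kg$, $K>0$. Then $\lambda_{\CMLSI}=\frac{Kn}{n-1}$ if and only if $M$ is the round sphere with $\Ric=Kg$.
\end{enumerate}
\end{cor}

\begin{proof}
For i), note that $\sqrt{N(N+2)}\geqslant N+\frac12$, so $1-\theta\geqslant3/(2N+1)$. For ii), we have
\[
(1-\theta)\lambda_1+\theta\frac{Kn}{n-1}\leqslant\lambda_{\CMLSI}\leqslant\lambda_1.
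\]
Thus $\lambda_{\CMLSI}=\frac{Kn}{n-1}$ if and only if $\lambda_1=\frac{Kn}{n-1}$. By Obata's theorem \cite{Obata}, this holds exactly for the round sphere.
\end{proof}

\begin{rem}\label{rem:order}
The order $1/N$ in i) is optimal, already for $m=1$. Take $N>1$ and $M=[\frac12,1]$ with density proportional to $x^{N-1}$, so that $\Ric_N=0$. If $\psi$ is a Neumann eigenfunction with eigenvalue $\lambda_1$, then $y=x^{(N-1)/2}\psi'$ vanishes at both endpoints and solves
\[
-y''+\frac{N^2-1}{4x^2}\,y=\lambda_1y.
\]
Hence $\lambda_1\geqslant(N^2-1)/4$. On the other hand, let $f\,d\mu$ be the uniform distribution on $M$, that is, $f=2(1-2^{-N})x^{1-N}/N$. Then
\[
I_{\Phi_1}(f)=2(N-1)^2,\qquad\Ent_{\Phi_1}(f)\geqslant(1-\ln2)(N-1)-\ln N.
\]
So $\lambda_{\MLSI}=O(N)=O(\lambda_1/N)$ as $N\to\infty$.
\end{rem}

\subsection{Application to quantum Markov semigroups}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $X_a=-\frac i2\sigma_a\in\mathfrak{su}(2)$. A unitary representation $\pi$ of $\operatorname{SU}(2)$ on $\mathbb C^k$ has angular momentum operators $J_a=i\,d\pi(X_a)$. Let $S_t$ be the semigroup in Corollary~\ref{cor:spin}, and let $\mathcal E(\rho)=\int\pi(h)\rho\,\pi(h)^*dh$, where $dh$ is the Haar probability measure. We use the same letters for the maps $S_t\otimes\id$ and $\mathcal E\otimes\id$ on $\Mz_k\otimes\Mz_m$. In this setting $\CMLSI(\lambda)$ means that
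\[
D(S_t\rho\,\|\,\mathcal E\rho)\leqslant e^{-2\lambda t}D(\rho\,\|\,\mathcal E\rho)
\]
for all $t\geqslant0$, all $m$ and all states $\rho\in\Mz_k\otimes\Mz_m$, where $D(\rho\|\omega)=\tr\rho(\ln\rho-\ln\omega)$. We use the transference method of \cite{GJL}.

\begin{proof}[Proof of Corollary~\ref{cor:spin}]
Give $\operatorname{SU}(2)$ the bi-invariant metric in which $X_1,X_2,X_3$ are orthonormal. It is the round $3$-sphere of radius $2$. The quotient $M=\operatorname{SO}(3)$ therefore satisfies $\CD(\frac12,3)$. Its Laplacian $\Delta=\sum_aX_a^2$ has the eigenvalues $-l(l+1)$, $l=0,1,2,\dots$, so $\lambda_1=2$. Theorem~\ref{thm:gap} applies with
\[
\Lambda=2\Big(1-\frac2{\sqrt{15}}\Big)+\frac12\sqrt{\frac35}=2-\frac{\sqrt{15}}6.
\]

For a positive definite state $\rho\in\Mz_k\otimes\Mz_m$, put
\[
f_\rho(h)=(\pi(h)\otimes\mathbf 1)\,\rho\,(\pi(h)\otimes\mathbf 1)^*.
\]
This is a function on $\operatorname{SO}(3)$, because $\pi(-\mathbf 1)$ is a scalar. The left-invariant field $X_a$ acts on it by replacing $\rho$ with $-i[J_a\otimes\mathbf 1,\rho]$, so $P_tf_\rho=f_{S_t\rho}$. Moreover $\Emu f_\rho=\mathcal E\rho$, and $\ln\mathcal E\rho$ is fixed by $\mathcal E$. Hence
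\[
\Ent_{\Phi_1}(f_\rho)=\tr(\rho\ln\rho)-\tr(\mathcal E\rho\ln\mathcal E\rho)=D(\rho\,\|\,\mathcal E\rho).
\]
Since $\mathcal ES_t=\mathcal E$, the claim follows from \eqref{eq:entdecay}. It extends to all states by continuity of the middle expression.
\end{proof}

\section{Final discussion}\label{s:final}

For the scalar entropy we have $C_{ij}=-f_if_j/f$ and $Q=|\nabla f|^4/f^3$. Then \eqref{eq:key} is an equality, and Section~\ref{s:dim} reduces to the computation of Bakry and \'Emery. Proposition~\ref{prop:key} shows that no admissible entropy is worse than the scalar one at this step. This is why nothing is lost in Theorem~\ref{thm:main}.

Theorem~\ref{thm:gap} is weaker than its scalar counterpart. For scalar functions, Rothaus \cite{Rothaus} obtained the weight $(N-1)^2/(N+1)^2$ in place of our $\theta$. For large $N$ his coefficient of $\lambda_1$ is about $4/N$, while ours is about $2/N$. We do not know the best weight for the complete inequality.

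We also do not know whether the optimal bounds in terms of the diameter have complete versions. The simplest case is whether $\lambda_{\CMLSI}\geqslant\pi^2/\operatorname{diam}(M)^2$ in non-negative curvature. Scalar estimates of this kind can be proved by reduction to one dimension along a decomposition that preserves the mean of $f$. For matrices the mean imposes $m^2$ constraints, and that reduction does not apply directly.

Finally, Corollary~\ref{cor:gap} shows that $\lambda_{\CMLSI}$ and $\lambda_{\MLSI}$ are comparable under $\CD(0,N)$, with a constant depending only on $N$. Our method does not decide whether they are comparable with a universal constant for all reversible diffusions.

\end{document}
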